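\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,geometry,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\overline{\mathbb E}}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\ud}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\br}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title[Sharp conditions for the backward propagation of chaos]{Sharp conditions for the backward propagation of chaos with random clocks and stochastic Lipschitz generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
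We study mean-field systems of BSDEs and their McKean--Vlasov limits in arbitrary filtrations. Each particle has its own random, possibly unbounded, Lipschitz process $A$, whose jumps are at most $\Phi$. The data are square-integrable against an integrable weight $\cE(\beta A)$. We prove that chaos propagates for all such data if and only if $\beta>(2-\Phi)/(1-\Phi)$ and $\Phi<1$, for interaction through the $Y$-component, resp.\ $\Phi<1/2$, for interaction through the controls as well. In this martingale setting the result was known only for deterministic $A$, with $\Phi<1/716$ and $\beta>716$. The proof uses weights that solve an auxiliary forward particle system and are dominated by a product of independent factors. For interaction through $Y$ we obtain convergence rates from moments of the data. For interaction through the controls we show that no rate exists, even for bounded data.
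\end{abstract}

\maketitle

\section{Introduction}

Propagation of chaos is the principle that weakly interacting particles become independent as their number grows; see Sznitman \cite{Szn}. In its backward form the terminal values are prescribed, and the particles solve a mean-field system of backward stochastic differential equations (BSDEs),
\begin{equation}\tag{MF}\label{MF}
Y^{i,N}_t=\xi^{i,N}+\int_t^T f^{i,N}\big(s,Y^{i,N}_s,V^{i,N}_s,L^N(S^{1,N}_s,\dots,S^{N,N}_s)\big)\,\ud C^i_s-\int_t^T\ud\eta^{i,N}_s,
\end{equation}
for $i\le N$. Here $C^i$ is the clock of particle $i$, $\eta^{i,N}$ is a martingale, $V^{i,N}$ is the control extracted from it, and $L^N$ is the empirical measure. We put $S^{i,N}=(Y^{i,N},\lambda V^{i,N})$, where $\lambda\in\{0,1\}$ records whether the controls take part in the interaction. The expected limit consists of independent copies of the McKean--Vlasov BSDE
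\begin{equation}\tag{MV}\label{MV}
Y_t=\xi+\int_t^T f\big(s,Y_s,V_s,\cL(S_s)\big)\,\ud C_s-\int_t^T\ud\eta_s,\qquad S=(Y,\lambda V).
\end{equation}
The Lipschitz bounds of $f$ are summarized by a process $\alpha$. The relevant parameters are a bound $\Phi$ on the jumps of $A=\int_0^\cdot\alpha^2\ud C$, and the exponent $\beta$ of the weight $G=\cE(\beta A)$ against which the data are integrable.

For Brownian drivers and constant Lipschitz bounds, the limit was studied by Buckdahn, Djehiche, Li and Peng \cite{BDLP} and by Lauri\`ere and Tangpi \cite{LT}. Gao, Hu and Wen \cite{GHW} recently treated interaction through the controls. They obtain rates for generators that are Lipschitz in $\W_p$ with $p<2$, and sharp rates in smooth Markovian models. The work closest to ours is that of Papapantoleon, Saplaouras and Theodorakopoulos \cite{PST}, continued in \cite{PST2}, which allows general martingales and discontinuous clocks. Its main theorems \cite[Section 5.2]{PST} need independent increments and deterministic Lipschitz bounds, so that $A$ is deterministic. They also need
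\begin{equation}\label{old}
12\,(35+6\sqrt{17})\,(\beta^{-1}+\Phi)<1,
\end{equation}
or a stronger condition. This forces $\Phi<1/716$ and $\beta>716$. The rates in \cite[Section 5.5]{PST} assume higher moments of the solution, and the search for optimal conditions ensuring these moments is left open there.

Much more is known for a single BSDE. Weighted spaces for stochastic Lipschitz generators go back to El Karoui and Huang \cite{EH}; see \cite{PPS,ZLHF} for later developments. Stochastic exponentials serve as weights in Cohen and Elliott \cite{CE} and Bandini \cite{Ban}. Possama\"i and Rodrigues \cite{PR} reach the range $\Phi<1$, and Confortola, Fuhrman and Jacod \cite{CFJ} showed that a restriction on the jumps is necessary.

We determine the exact range of the backward propagation of chaos. It is
\begin{equation}\label{sharp}
(1+\lambda)\Phi<1\qquad\text{and}\qquad\beta>\beta_0:=\frac{2-\Phi}{1-\Phi}.
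\end{equation}
Theorem \ref{thm:main} proves well-posedness and a quantitative estimate for each particle under \eqref{sharp}. It needs neither independent increments nor exchangeability, and $A$ is only required to satisfy $\E[G_T]<\infty$. Theorem \ref{thm:sharp} shows that the conclusion fails for every other pair $(\Phi,\beta)$, the boundary included. Theorems \ref{thm:rate} and \ref{thm:lower} address the question on rates. For $\lambda=0$, moments of the data suffice. For $\lambda=1$, no integrability condition on the data yields any rate. Finally, Theorem \ref{thm:path} covers path-dependent generators with random clocks and $A_T\le\kappa<1/4$, whereas the hypotheses of \cite{PST} force $A_T<0.08$.

The main difficulty comes from the random Lipschitz processes. Particle $i$ needs the weight $G^i$, but its error is fed by particles that carry other weights. A Gronwall argument produces the factor $\exp(\frac cN\sum_jG^j_T)$, which need not be integrable. We let the weights solve a linear forward particle system, designed so that their average stays close to their minimum. This gives the sharp constants. We then dominate the weights by means of the product $\prod_j(1+KG^j/N)$, whose expectation is bounded in $N$. The coupling with independent copies is Sznitman's, and its implementation through immersion of filtrations is taken from \cite{PST}.

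Some restrictions remain. When $\lambda=1$ we take $C$ deterministic, though $\alpha$ and $A$ stay random. The reason is that $V$ is defined only $\mathbb P\otimes C$-a.e., so that $\cL(V_s)$ is otherwise ambiguous. We evaluate the generator at $Y_s$ and do not treat $Y_{s-}$. The constant in the path-dependent theorem is not claimed to be optimal.

Section \ref{sec:prelim} fixes the framework, Section \ref{sec:apriori} contains the a priori estimates, and Section \ref{sec:wp} establishes well-posedness. Section \ref{sec:poc} proves the propagation of chaos and the rates. Section \ref{sec:opt} contains the counterexamples.

\subsection{Notation}
The horizon $T\in(0,\infty]$ is deterministic. If $T=\infty$, then $\mathcal F_T=\bigvee_t\mathcal F_t$ and processes are extended by their limits. We write $\int_t^T$ for the integral over $(t,T]$, $\int$ for $\int_0^T$, and $\E_t$ for the conditional expectation at time $t$. Inequalities between differentials are inequalities between measures. Matrices carry the Frobenius norm. The letter $c$ denotes constants that do not depend on $N$ or on the particle.

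\section{Preliminaries}\label{sec:prelim}

\subsection{Martingales and controls}
We work on a stochastic basis with a filtration $\mathbb F$ satisfying the usual conditions, and use \cite{JS} for stochastic calculus. Let $C$ be predictable, c\`adl\`ag and non-decreasing, with $C_0=0$. Let $X$ be an $\R^k$-valued locally square-integrable martingale whose bracket matrix satisfies $\ud\br{X,X}\le I_k\,\ud C$.

Let $\mathcal H^2_0$ be the space of square-integrable $\R^d$-valued martingales starting at zero. For $\eta\in\mathcal H^2_0$, we write $\br\eta$ and $[\eta]$ for the traces of its brackets. Its \emph{control} is the predictable $\R^{d\times k}$-valued density $V(\eta):=\ud\br{\eta,X}/\ud C$, which exists by the Kunita--Watanabe inequality. With $H=V(\eta)\one_{\{|V(\eta)|\le n\}}$ we have $0\le\ud\br{\eta-H\cdot X}\le\ud\br\eta-|H|^2\ud C$. Hence
\begin{equation}\label{KW}
|V(\eta)|^2\,\ud C\le\ud\br\eta .
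\end{equation}

\subsection{Wasserstein distance}
On $\mathbb X=\R^d\times\R^{d\times k}$ put $|(x,z)|_r^2=r^2|x|^2+|z|^2$ for $r>0$. Let $\W_{2,r}$ be the corresponding quadratic Wasserstein distance on $\mathscr P_2(\mathbb X)$, and let $\W_2$ be the Euclidean one. The obvious couplings give
\begin{equation}\label{coupling}
\W_{2,r}^2\big(L^N(\mathbf x),L^N(\mathbf x')\big)\le\frac1N\sum_j|x^j-x'^j|_r^2,\qquad
\W^2_{2,r}\big(\cL(S),\cL(S')\big)\le\E|S-S'|_r^2 .
\end{equation}
If $S^1,S^2,\dots$ are i.i.d.\ with law $\mu\in\mathscr P_2(\mathbb X)$, then
\begin{equation}\label{LLN}
4\,\E|S^1|_r^2\ \ge\ \E\,\W_{2,r}^2\big(L^N(S^1,\dots,S^N),\mu\big)\xrightarrow[N\to\infty]{}0 .
\end{equation}
This follows from the law of large numbers and uniform integrability, and holds on every Polish space.

\subsection{Standing assumptions and norms}
Fix $\lambda\in\{0,1\}$, $\Phi\ge0$ and $\beta>0$.
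\begin{enumerate}[label=\textbf{(H\arabic*)},leftmargin=*]
\item\label{H1} $C$ and $X$ are as above. If $\lambda=1$, then $C$ is deterministic.
\item\label{H2} $\alpha>0$ is predictable and $A:=\int_0^\cdot\alpha^2\ud C$ satisfies $\Delta A\le\Phi$. The process $G:=\cE(\beta A)$, which solves $\ud G=\beta G_-\ud A$ with $G_0=1$, satisfies $m:=\E[G_T]<\infty$.
\item\label{H3} The $\R^d$-valued generator $f$ is progressive for each $(y,v,\mu)\in\R^d\times\R^{d\times k}\times\mathscr P_2(\mathbb X)$, and
\[
\alpha_s^{-2}|f(s,y,v,\mu)-f(s,y',v',\mu')|^2\le\alpha_s^2|y-y'|^2+|v-v'|^2+\W^2_{2,\alpha_s}(\mu,\mu').
\]
\item\label{H4} $\xi$ is $\mathcal F_T$-measurable and $\E\big[G_T|\xi|^2+\int G_-|f^0|^2\alpha^{-2}\ud C\big]<\infty$, where $f^0_s:=f(s,0,0,\delta_0)$.
\end{enumerate}
A solution of \eqref{MV} is a pair $(Y,\eta)$, with $Y$ adapted and c\`adl\`ag and $\eta\in\mathcal H_0^2$, such that \eqref{MV} holds with $V=V(\eta)$. For an adapted, c\`adl\`ag, non-decreasing weight $w\ge1$ we set
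\[
\|(y,\eta)\|_w^2:=\E\Big[\sup_{t\le T}w_t|y_t|^2+\int|y|^2\ud w+\int w_-\ud\br\eta\Big].
\]
If $w$ is bounded, this is equivalent to the usual norm $\|(y,\eta)\|_1^2=\E[\sup_t|y_t|^2+\br\eta_T]$.

For \eqref{MF} we take independent copies of the basis and of $(C,X,\alpha,\xi,f)$ on the product space, and mark them by an upper index. The system is posed in the usual augmentation $\mathbb G^N$ of $\bigvee_{j\le N}\mathbb F^j$, with $V^{j,N}=\ud\br{\eta^{j,N},X^j}/\ud C^j$. The variable $\xi^{j,N}$ is $\mathcal G^N_T$-measurable, and $f^{j,N}$ is $\mathbb G^N$-progressive and satisfies \ref{H3} with $\alpha^j$. The system is called \emph{symmetric} if $\xi^{j,N}=\xi^j$ and $f^{j,N}=f^j$ for all $j$.

By independence, every $\mathbb F^j$-local martingale is a $\mathbb G^N$-local martingale. Predictable brackets and controls are therefore the same in both filtrations. Thus a copy of a solution of \eqref{MV} remains a solution in $\mathbb G^N$, as observed in \cite{PST}.

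\begin{remark}\label{rem:PST}
In \cite{PST} one has $\eta=Z\cdot X^\circ+U\star\widetilde\mu+M$. The generator depends on $Z\mathsf c$, where $\mathsf c^2=\ud\br{X^\circ,X^\circ}/\ud C$, and on $\Gamma(U)=\ud\br{U\star\widetilde\mu,\Theta\star\widetilde\mu}/\ud C$, where $\ud\br{\Theta\star\widetilde\mu}\le\ud C$. Take $X=(\mathsf c^+\cdot X^\circ,\Theta\star\widetilde\mu)$, with $\mathsf c^+$ the pseudo-inverse. The two blocks are orthogonal, so $\ud\br{X,X}\le I\,\ud C$ and $V(\eta)=(Z\mathsf c,\Gamma(U))$. The Lipschitz conditions of \cite{PST} imply \ref{H3} with the same $\alpha$. For $\lambda=1$ this uses their assumption $\alpha\ge1$. Their setting is therefore the case of deterministic $C$ and $\alpha$. We omit only the degenerate possibility $A_T=\infty$, in which their integrability condition forces $\xi=0$.
\end{remark}

\section{A priori estimates}\label{sec:apriori}

In Sections \ref{sec:apriori} and \ref{sec:wp} we assume \ref{H1}--\ref{H4} and \eqref{sharp}, and we fix $\gamma\in(\beta_0,\beta)$. Since $\beta_0=1+1/(1-\Phi)$, we can choose successively
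\begin{gather*}
a\in\big((1+\lambda)\Phi,1\big)\ \text{ with }\ 1+\frac1{a-\Phi}\le\gamma,\qquad b\in\Big(\Phi,\frac a{1+\lambda}\Big),\qquad\theta:=\max\Big\{\beta,1+\frac1{b-\Phi}\Big\},\\
\Lambda\ge1\ \text{ with }\ (1+\lambda)b+\frac{\lambda\theta}\Lambda<a,\qquad R:=\frac{2\theta}{\beta-\gamma},\qquad K:=\Lambda(2+R).
\end{gather*}
Finally we choose $\varepsilon\in(0,1/(2K)]$ such that
\begin{equation}\label{budget}
b+\lambda\big((1+\varepsilon)b+\theta/\Lambda\big)\le a .
\end{equation}

\subsection{The energy inequality}
The next lemma rests on the classical computation with It\^o's formula; compare \cite{CE,Ban}. What matters here is that the two parts of the weight receive different constants.

\begin{lemma}\label{lem:energy}
Let $u,\ell\ge0$ be adapted, c\`adl\`ag and finite on $[0,T]$. Suppose that $w=u+\ell$ satisfies $w_0=1$ and
\[
\ud w=(\gamma u_-+\theta\ell_-)\,\ud A+\ud H
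\]
with $H$ non-decreasing. Put $\rho:=au_-+b\ell_-$. Let $\zeta$ be measurable at time $T$ and let $g$ be progressive, with $\E[w_T|\zeta|^2+\int w_-|g|^2\alpha^{-2}\ud C]<\infty$. Then the equation
\begin{equation}\label{linear}
y_t=\zeta+\int_t^Tg\,\ud C-\int_t^T\ud\eta
\end{equation}
has a unique solution with $y$ adapted and $\eta\in\mathcal H^2_0$. It satisfies
\begin{equation}\label{sup}
\E\sup_{t\le T}w_t|y_t|^2\le8\,\E\big[w_T|\zeta|^2\big]+16\,\E\int w_-|g|^2\alpha^{-2}\ud C
\end{equation}
and, for every $t$,
\begin{equation}\label{energy}
w_t|y_t|^2+\E_t\Big[\int_t^T|y|^2(w_-\ud A+\ud H)+\int_t^Tw_-\ud\br\eta\Big]\le\E_t\Big[w_T|\zeta|^2+\int_t^T\rho\,\frac{|g|^2}{\alpha^2}\,\ud C\Big].
\end{equation}
\end{lemma}

\begin{proof}
From $\ud w\ge w_-\ud A$ and $\Delta A\le1$ we get $\ud A/w_-\le-2\,\ud(1/w)$. The Cauchy--Schwarz inequality then gives
\[
w_t\Big(\int_t^T|g|\,\ud C\Big)^2\le2\int w_-|g|^2\alpha^{-2}\ud C .
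\]
Thus $\zeta+\int g\,\ud C$ is square-integrable, and the unique solution is given by $y_t=\E_t[\zeta+\int_t^Tg\,\ud C]$. Moreover
\[
w_t^{1/2}|y_t|\le\E_t\Big[w_T^{1/2}|\zeta|+\Big(2\int w_-|g|^2\alpha^{-2}\ud C\Big)^{1/2}\Big],
\]
and Doob's inequality yields \eqref{sup}.

Insert $y_-=y+g\Delta C-\Delta\eta$ into It\^o's formula. The terms containing $g\cdot\Delta\eta$ cancel, and we obtain
\[
\ud(w|y|^2)=|y|^2\ud w+w_-\ud[\eta]+2w_-y_-\cdot\ud\eta-w_-\big(2y\cdot g+|g|^2\Delta C\big)\ud C .
\]
For any $x>\Phi$, Young's inequality and $\alpha^2\Delta C\le\Phi$ give
\[
2y\cdot g+|g|^2\Delta C\le\frac{\alpha^2|y|^2}{x-\Phi}+x\,\frac{|g|^2}{\alpha^2}.
\]
We use $x=a$ on the part $u_-$ of $w_-$, and $x=b$ on the part $\ell_-$. By the choice of $a$ and $\theta$,
\[
\ud(w|y|^2)\ge|y|^2(w_-\ud A+\ud H)+w_-\ud[\eta]-\rho|g|^2\alpha^{-2}\ud C+2w_-y_-\cdot\ud\eta .
\]
Integrate from $t$ to a stopping time that localizes the last term, and apply $\E_t$. The localization is removed by \eqref{sup} and by dominated and monotone convergence. Since $w_-$ is predictable, $[\eta]$ may be replaced by $\br\eta$.
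\end{proof}

\subsection{The weights}
We treat two configurations at once, using an averaging operation $x\mapsto\overline x$.
\begin{itemize}[leftmargin=*]
\item In the \emph{McKean--Vlasov configuration} there is one particle, $\overline x:=\E[x]$, and $\gamma_*:=\beta$.
\item In the \emph{mean-field configuration} there are $N$ particles, $\overline x:=\sum_jp_jx^j$, and $\gamma_*:=\gamma$. The masses are either \emph{uniform}, $p_j=1/N$, or \emph{tagged at $i$}, $p_j=1/N+\varepsilon\one_{\{j=i\}}$.
\end{itemize}
We put $\bE[x]:=\E[\overline x]$ and suppress the particle index when possible. The weights are defined by the forward system
\begin{equation}\label{weights}
w=u+\ell,\qquad u_t=\int_0^t(\gamma_*u_-+\theta\ell_-)\,\ud A,\qquad\ell_t=1+\Lambda B_t,\qquad B_t=\overline{\int_0^tw_-\ud A}.
\end{equation}
Each particle has its own $u$, while $\ell$ and $B$ are common to all particles. In the McKean--Vlasov configuration $\ell$ and $B$ are deterministic.

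\begin{lemma}\label{lem:weights}
The system \eqref{weights} has a minimal non-negative adapted solution, with the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $\cE(\gamma_*A)\le w\le\frac\theta\beta\,G\exp(c_0\overline G)$, where $c_0=\Lambda\theta/\beta^2$.
\item $\overline u\le\theta\ell/\Lambda$.
\item In the mean-field configuration with $N\ge2K$,
\[
w^j\le KG^jP^j,\qquad\text{where }P^j:=\prod_{l\ne j}(1+Kp_lG^l).
\]
\item Both $w^j$ and $\ud w^j$ increase when uniform masses are replaced by tagged ones.
\end{enumerate}
\end{lemma}

\begin{proof}
Iterate \eqref{weights}, starting from $u=0$ and $\ell=1$. The iterates and their increments increase along the iteration, and they increase with the masses. They are bounded by every \emph{supersolution}, that is, by every pair with $\hat u_0\ge0$, $\hat\ell_0\ge1$ and
\[
\ud\hat u\ge(\gamma_*\hat u_-+\theta\hat\ell_-)\ud A,\qquad\ud\hat\ell\ge\Lambda\,\overline{(\hat u_-+\hat\ell_-)\ud A}.
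\]
Once a finite supersolution is found, the iterates converge uniformly on $[0,T]$ to the minimal solution, and (iv) follows.

Take $\hat\ell=\cE(c_0(\overline G-\overline G_0))$ and $\hat u=\frac\theta\beta(G-1)\hat\ell$. Then
\[
\ud\hat u\ge\theta G_-\hat\ell_-\ud A=(\beta\hat u_-+\theta\hat\ell_-)\ud A .
\]
Since $\theta\ge\beta$, we have $\hat u+\hat\ell\le\frac\theta\beta G\hat\ell$. Therefore $\Lambda\overline{(\hat u_-+\hat\ell_-)\ud A}\le c_0\hat\ell_-\ud\overline G=\ud\hat\ell$. This proves existence and the upper bound in (i). The lower bound follows from $\ud w\ge\gamma_*w_-\ud A$. Next, $\ud u\le\theta w_-\ud A$ gives $\overline u\le\theta B$, which implies (ii).

For (iii), take $\hat\ell=\prod_l(1+Kp_lG^l)$ and $\hat u^j=RG^jP^j$. We have $Kp_j\le1$ and $G^j\ge1$, so
\[
\hat\ell\le2G^jP^j\qquad\text{and}\qquad\hat u^j+\hat\ell\le(K/\Lambda)\,G^jP^j .
\]
All the factors are non-decreasing. Hence
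\begin{align*}
\ud\hat u^j&\ge\beta\hat u^j_-\ud A^j=\big(\gamma\hat u^j_-+2\theta G^j_-P^j_-\big)\ud A^j\ge(\gamma\hat u^j_-+\theta\hat\ell_-)\ud A^j,\\
\ud\hat\ell&\ge K\beta\sum_jp_jG^j_-P^j_-\ud A^j\ge\Lambda\sum_jp_j(\hat u^j_-+\hat\ell_-)\ud A^j .
\end{align*}
So this pair is a supersolution, and (iii) follows.
\end{proof}

From now on $w$ denotes this weight and $\rho=au_-+b\ell_-$, so that $bw_-\le\rho\le aw_-$. For families indexed by the particles we put
\[
|g|_\rho^2:=\bE\int\rho\,\frac{|g|^2}{\alpha^2}\,\ud C,\qquad
Q(y,\eta):=\bE\Big[\int|y|^2(w_-\ud A+\Lambda\,\ud B)+\int w_-\ud\br\eta\Big].
\]
Lemma \ref{lem:energy} applies to each particle, with $\ud H\ge\Lambda\,\ud B$. Also $w_-\ud A+\Lambda\ud B\le\ud w\le\theta(w_-\ud A+\Lambda\ud B)$. The solutions of \eqref{linear} therefore satisfy
\begin{equation}\label{apriori}
Q(y,\eta)\le\bE\big[w_T|\zeta|^2\big]+|g|_\rho^2,\qquad
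Q(y,\eta)\le\overline{\|(y,\eta)\|_w^2}\le c\big(\bE\big[w_T|\zeta|^2\big]+|g|^2_\rho\big).
\end{equation}

\section{Well-posedness of mean-field and McKean--Vlasov BSDEs}\label{sec:wp}

\subsection{Statements}

\begin{theorem}\label{thm:MV}
Equation \eqref{MV} has a unique solution with $\|(Y,\eta)\|_G<\infty$. This solution satisfies $\E\int G_-|f(s,Y_s,V_s,\cL(S_s))|^2\alpha^{-2}\ud C<\infty$.
\end{theorem}

\begin{theorem}\label{thm:MF}
Let the masses be uniform or tagged. Suppose that, for all $j\le N$,
\[
\E\Big[w^j_T|\xi^{j,N}|^2+\int w^j_-|f^{j,N}(s,0,0,\delta_0)|^2(\alpha^j)^{-2}\ud C^j\Big]<\infty .
\]
Then \eqref{MF} has a unique solution with $\|(Y^{j,N},\eta^{j,N})\|_{w^j}<\infty$ for all $j\le N$.
\end{theorem}

\subsection{Proofs}
In either configuration, let $F(Y,\eta)$ denote the family of integrands of $\ud C$ in the equation, evaluated along a family $(Y,\eta)$.

\begin{lemma}\label{lem:lip}
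For families with finite $w$-norms, $|F(Y,\eta)-F(Y',\eta')|_\rho^2\le a\,Q(Y-Y',\eta-\eta')$.
\end{lemma}

\begin{proof}
Put $y=Y-Y'$ and $v=V(\eta-\eta')$. By \ref{H3}, \eqref{coupling} and $p_j\ge1/N$, the left-hand side is at most
\[
\bE\int\rho\,|y|^2\ud A+\bE\int\rho\,\overline{|y|^2}\,\ud A+\bE\int\rho\,\big(|v|^2+\lambda\overline{|v|^2}\big)\ud C .
\]
The first term is at most $a\bE\int w_-|y|^2\ud A$. By the definition of $B$, the second term is at most $a\E\int\overline{|y|^2}\,\ud B=a\bE\int|y|^2\ud B$.

If $\lambda=1$, then $C$ is deterministic and the two averages in the third term may be interchanged. For both values of $\lambda$, that term thus equals $\bE\int(\rho+\lambda\overline\rho)|v|^2\ud C$. Lemma \ref{lem:weights}(ii) and \eqref{budget} give
\[
\rho+\lambda\overline\rho\le au_-+\Big(b+\lambda\big((1+\varepsilon)b+\theta/\Lambda\big)\Big)\ell_-\le aw_- .
\]
We conclude by \eqref{KW} and $\Lambda\ge1$.
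\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:MV} and \ref{thm:MF}]
In the McKean--Vlasov configuration, Lemma \ref{lem:weights}(i) gives $G\le w\le cG$. Also $\ud G\le\ud w\le c\,\ud G+\Lambda\,\ud B$, with $B$ deterministic and bounded. Hence $\|\cdot\|_w$ and $\|\cdot\|_G$ are equivalent. In both configurations, then, the terminal values are square-integrable against $w_T$, and $|F(0,0)|_\rho<\infty$.

Consider the Hilbert space of progressive families $g$ with $|g|_\rho<\infty$. For such $g$, solve \eqref{linear} with the given terminal values and set $\Psi(g):=F(y,\eta)$. By \eqref{apriori} and Lemma \ref{lem:lip}, $\Psi$ maps this space into itself, and
\[
|\Psi(g)-\Psi(g')|_\rho^2\le a\,|g-g'|_\rho^2 .
\]
The fixed point of $\Psi$ gives a solution with finite norms. Conversely, a solution with finite norms has $|F(Y,\eta)|_\rho<\infty$ by Lemma \ref{lem:lip}. Then $F(Y,\eta)$ is a fixed point of $\Psi$, which proves uniqueness.
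\end{proof}

\section{Backward propagation of chaos}\label{sec:poc}

\subsection{Setting}
Let $(Y,\eta)$ be the solution of \eqref{MV}, and put $\mu_s=\cL(S_s)$. Let $(Y^j,\eta^j,V^j,S^j)$ be its independent copies, and write $L^N_s=L^N(S^1_s,\dots,S^N_s)$. The \emph{sampling error} is
\[
\mathfrak e_N:=\E\int G_{s-}\,\chi_N(s,\alpha_s)\,\ud C_s,\qquad\text{where }\chi_N(s,r):=\E\,\W^2_{2,r}(L^N_s,\mu_s).
\]
The departure of \eqref{MF} from the symmetric system is measured by
\[
D^N_{ij}:=\E\Big[\Pi^{ij}_T|\xi^{j,N}-\xi^j|^2+\int\Pi^{ij}_{s-}\big|(f^{j,N}-f^j)(s,Y^j_s,V^j_s,\mu_s)\big|^2(\alpha^j_s)^{-2}\ud C^j_s\Big],
\]
where
\[
\Pi^{ij}:=\prod_{l\in\{i,j\}}G^l\prod_{l\le N,\ l\notin\{i,j\}}\Big(1+\frac KNG^l\Big).
\]
These quantities vanish for the symmetric system. Up to a constant, $\Pi^{ij}$ may be replaced by $G^j$ if $A_T$ is bounded. By independence, the same is true if $\xi^{j,N}$ and $f^{j,N}$ depend on the $j$-th copy only.

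\subsection{Statements of the theorems}

\begin{theorem}[Propagation of chaos]\label{thm:main}
Assume \ref{H1}--\ref{H4} and \eqref{sharp}, and fix $\gamma\in(\beta_0,\beta)$. Let $N\ge2K$; if $A_T$ is bounded, let $N\ge1$ be arbitrary. Suppose that $D^N_{ij}<\infty$ for all $i,j\le N$. Then \eqref{MF} has a unique solution with finite norms $\|\cdot\|_{w^j}$, where $w^j$ are the weights with uniform masses. For every $i\le N$,
\begin{equation}\label{mainest}
\big\|(Y^{i,N}-Y^i,\eta^{i,N}-\eta^i)\big\|^2_{\cE(\gamma A^i)}\le c\Big(\mathfrak e_N+\frac1N+D^N_{ii}+\frac1N\sum_{j=1}^ND^N_{ij}\Big).
\end{equation}
Moreover, $\mathfrak e_N\to0$ as $N\to\infty$.
\end{theorem}

If $A_T$ is bounded, all the norms above are equivalent to $\|\cdot\|_1$. The conditions imposed in \cite{PST} on the terminal values and on the generators then make the last two terms of \eqref{mainest} tend to zero. By Remark \ref{rem:PST}, we thus recover their theorems for instantaneous generators, with \eqref{sharp} in place of \eqref{old}.

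For path-dependent generators, replace $\R^d$ by the Skorokhod space, both in the argument $y$ and in $\mathbb X$. Replace $|y-y'|$ by the $J_1$-metric used in \cite{PST}, which is at most $1\wedge\sup_t|y_t-y'_t|$. Replace $Y_s$, inside the generator and in $S_s$, by the stopped path $Y_{\cdot\wedge s}$.

\begin{theorem}[Path-dependent generators]\label{thm:path}
In this setting, assume \ref{H1}, \ref{H3}, \ref{H4} with $G\equiv1$, and $A_T\le\kappa$, where
\[
8\kappa^2+(1+\lambda)\kappa<1 .
\]
Then Theorems \ref{thm:MV} and \ref{thm:main} hold for every $N\ge1$, with all weights replaced by $1$.
\end{theorem}

\begin{remark}
Every $\kappa<1/4$ is admissible. The path-dependent theorems of \cite{PST} require \eqref{old} and imply $G_T<\beta^2/358$. Since $G_T\ge\frac12\beta^2A_T(A_T-\Phi)$, they force $A_T<0.08$. Some smallness is known to be needed for generators that depend on the past of the solution; see Delong and Imkeller \cite{DI}.
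\end{remark}

\subsection{Proofs of the theorems}
The product in Lemma \ref{lem:weights}(iii) acts as a change of measure. It preserves independence, and it modifies the law of particle $l$ only with probability $O(p_l)$. The next lemma exploits this.

\begin{lemma}\label{lem:cons}
We have $\mathfrak e_N\to0$. For uniform or tagged masses and all $j\le N$,
\[
\E\int G^j_{s-}P^j_{s-}\,\W^2_{2,\alpha^j_s}(L^N_s,\mu_s)\,\ud C^j_s\le c\Big(\mathfrak e_N+\frac1N\Big).
\]
\end{lemma}

\begin{proof}
Put $\sigma(s,r)=\E[G_{s-}|S_s|_r^2]$, which dominates $\E|S_s|_r^2$. Theorem \ref{thm:MV}, \eqref{KW} and \ref{H1} give
\begin{equation}\label{finite}
\begin{aligned}
\E\int G_{s-}|S_s|^2_{\alpha_s}\ud C_s&\le\|(Y,\eta)\|_G^2<\infty,\\
\E\int G_{s-}\sigma(s,\alpha_s)\,\ud C_s&\le\frac m\beta\sup_s\E\big[G_s|Y_s|^2\big]+\lambda m\,\E\int G_-|V|^2\ud C<\infty .
\end{aligned}
\end{equation}
By \eqref{LLN}, $\chi_N\le4\sigma$, and $\chi_N\to0$ wherever $\sigma$ is finite. Dominated convergence gives $\mathfrak e_N\to0$.

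Now fix $s$ and $r$ with $\sigma(s,r)<\infty$, and fix $x\in\mathbb X$. Let $J(s,r,x)$ be the expectation of $P^j_{s-}\W^2_{2,r}(L^N_s,\mu_s)$, with $S^j_s$ replaced by $x$. By independence and Fubini's theorem, the quantity to be estimated equals
\[
\E\int G_{s-}\,J(s,\alpha_s,S_s)\,\ud C_s .
\]
Put $m_s=\E[G_{s-}]$ and $\mu_s^G(\cdot)=\E[G_{s-}\one_{\{S_s\in\,\cdot\}}]/m_s$. Since $\sum_lp_l\le2$, we have $\E[P^j_{s-}]\le e^{2Km}$. Under the probability with density proportional to $P^j_{s-}$, the variables $S^l_s$, $l\neq j$, are independent. Their laws are
\[
(1-q_l)\mu_s+q_l\mu_s^G,\qquad q_l=\frac{Kp_lm_s}{1+Kp_lm_s}.
\]
We realize these laws as follows. Independently for each $l\ne j$, let $\hat S^l=S^l_s$ with probability $1-q_l$, and otherwise let $\hat S^l$ be a fresh sample from $\mu^G_s$. Put $\hat S^j=x$. Then
\[
\E|\hat S^l-S^l_s|_r^2\le2Kp_l(1+m)\,\sigma(s,r)\quad(l\ne j),\qquad\E|\hat S^j-S^j_s|_r^2\le2|x|_r^2+2\sigma(s,r).
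\]
The triangle inequality and \eqref{coupling} yield
\[
J(s,r,x)\le e^{2Km}\,\E\,\W^2_{2,r}\big(L^N(\hat S^1,\dots,\hat S^N),\mu_s\big)\le c\Big(\chi_N(s,r)+\frac{|x|_r^2+\sigma(s,r)}N\Big).
\]
We integrate this bound and use \eqref{finite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $i$ and use the masses tagged at $i$. Let $\mathsf D$ be the expression in parentheses on the right of \eqref{mainest}.

\emph{Step 1: the independent copies.} We have
\begin{equation}\label{dom}
w^j\le c\,G^jP^j\le c\,\Pi^{ij}.
\end{equation}
The first inequality is Lemma \ref{lem:weights}(iii) if $N\ge2K$, and it follows from Lemma \ref{lem:weights}(i) if $A_T$ is bounded. The second follows from $1+Kp_iG^i\le cG^i$.

Put $\tilde g^j_s=f^j(s,Y^j_s,V^j_s,\mu_s)$. The variable $P^j_T$ is integrable and independent of the $j$-th copy. So \ref{H4} and Theorem \ref{thm:MV} give $\bE[w_T|\xi|^2]+|\tilde g|_\rho^2<\infty$. The family $\widetilde{\mathbf S}=(Y^j,\eta^j)_{j\le N}$ solves \eqref{linear} in $\mathbb G^N$ with these data. By \eqref{apriori} it has finite $w$-norms.

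\emph{Step 2: consistency.} Let $F$ be the map of Lemma \ref{lem:lip} for the system \eqref{MF}. Put $h=F(\widetilde{\mathbf S})-\tilde g$ and $\zeta^j=\xi^{j,N}-\xi^j$. By \ref{H3},
\[
(\alpha^j_s)^{-2}|h^j_s|^2\le2\,\W^2_{2,\alpha^j_s}(L^N_s,\mu_s)+2(\alpha^j_s)^{-2}\big|(f^{j,N}-f^j)(s,Y^j_s,V^j_s,\mu_s)\big|^2 .
\]
Lemma \ref{lem:cons} and \eqref{dom} now give
\begin{equation}\label{cons}
\bE\big[w_T|\zeta|^2\big]+|h|_\rho^2\le c\,\mathsf D .
\end{equation}

\emph{Step 3: well-posedness.} By Steps 1 and 2, $|F(\widetilde{\mathbf S})|_\rho<\infty$. Hence $|F(0,0)|_\rho<\infty$ by Lemma \ref{lem:lip}. The hypothesis of Theorem \ref{thm:MF} therefore holds for the tagged masses. By Lemma \ref{lem:weights}(iv) it also holds for the uniform masses, and the solution $\mathbf S^N$ obtained with tagged masses has finite norms for the uniform ones. So $\mathbf S^N$ is the unique solution in the uniform class, whatever $i$ is.

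\emph{Step 4: stability.} The difference $(y,\eta):=\mathbf S^N-\widetilde{\mathbf S}$ solves \eqref{linear} with terminal value $\zeta$ and
\[
g=F(\mathbf S^N)-F(\widetilde{\mathbf S})+h .
\]
Lemma \ref{lem:lip}, \eqref{apriori} and \eqref{cons} give
\[
|g|_\rho\le\sqrt{a\,Q(y,\eta)}+|h|_\rho\le\sqrt a\,|g|_\rho+c\sqrt{\mathsf D}.
\]
Since $a<1$ and $|g|_\rho<\infty$, we get $|g|_\rho^2\le c\,\mathsf D$. Using \eqref{apriori} again, together with $p_i\ge\varepsilon$,
\[
\varepsilon\,\|(y^i,\eta^i)\|^2_{w^i}\le\overline{\|(y,\eta)\|^2_w}\le c\,\mathsf D .
\]
Finally, $w^i\ge\cE(\gamma A^i)$ and $\ud w^i\ge\ud\cE(\gamma A^i)$. This proves \eqref{mainest}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:path}]
Choose $\varepsilon\in(0,1]$ such that $a':=4(2+\varepsilon)\kappa^2+(1+\lambda+\lambda\varepsilon)\kappa<1$. In either configuration put $|g|_1^2=\bE\int|g|^2\alpha^{-2}\ud C$ and
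\[
Q'(y,\eta):=(2+\varepsilon)\kappa\,\bE\sup_t|y_t|^2+(1+\lambda+\lambda\varepsilon)\,\bE\br\eta_T .
\]
By \ref{H3}, \eqref{KW}, \eqref{coupling} and $A_T\le\kappa$,
\[
|F(Y,\eta)-F(Y',\eta')|_1^2\le Q'(Y-Y',\eta-\eta').
\]
Next, $\bE(\int|g|\,\ud C)^2\le\kappa|g|_1^2$. If $\zeta=0$, the solution of \eqref{linear} thus satisfies $\bE\br\eta_T\le\kappa|g|_1^2$ and, by Doob's inequality, $\bE\sup_t|y_t|^2\le4\kappa|g|_1^2$. For general $\zeta$, linearity gives
\[
Q'(y,\eta)^{1/2}\le\sqrt{a'}\,|g|_1+c\,(\bE|\zeta|^2)^{1/2}.
\]
These two inequalities take the place of Lemma \ref{lem:lip} and \eqref{apriori}. The proof of Lemma \ref{lem:cons} applies with $G\equiv1$ and $K=0$, reading $|\cdot|_r$ as the distance to the origin; \eqref{finite} holds because $A_T\le\kappa$. The fixed-point argument and Steps 1--4 then go through with all weights equal to $1$.
\end{proof}

\subsection{Rates of convergence}
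We use the following estimate of Fournier and Guillin \cite[Theorem 1]{FG}. Let $q>2$, with $q\ne4$ if $d\le4$ and $q\ne2d/(d-2)$ if $d>4$. Let $\nu$ be a law on $\R^d$ with $q$-th moment $M_q$. The empirical measure $\nu_N$ of $N$ independent samples satisfies $\E\,\W_2^2(\nu_N,\nu)\le c_{d,q}M_q^{2/q}\tau_N$, where
\[
\tau_N:=N^{-(q-2)/q}+\begin{cases}N^{-1/2},&d<4,\\N^{-1/2}\log(1+N),&d=4,\\N^{-2/d},&d>4.\end{cases}
\]

\begin{theorem}\label{thm:rate}
Assume \ref{H1}--\ref{H4} and \eqref{sharp}. Suppose that, for some $q>2$,
\[
\Xi:=G_T(1+|\xi|^2)+\int G_-|f^0|^2\alpha^{-2}\ud C\ \in\ \mathbb L^{q/2}.
\]
Then $\E\sup_t|Y_t|^q<\infty$. If moreover $\lambda=0$ and $q$ is as above, then $\mathfrak e_N\le c\,\tau_N$. In that case the error \eqref{mainest} of the symmetric system is $O(\tau_N)$.
\end{theorem}

\begin{proof}
Apply \eqref{energy} with $u=G$, $\ell=0$, $\ud H=(\beta-\gamma)G_-\ud A$ and $g_s=f(s,Y_s,V_s,\mu_s)$. Put $h_s=f(s,0,0,\mu_s)$. By \ref{H3} and the inequality $(x+x')^2\le x^2/a+x'^2/(1-a)$,
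\[
a\,\frac{|g|^2}{\alpha^2}\le\alpha^2|Y|^2+|V|^2+\frac a{1-a}\,\frac{|h|^2}{\alpha^2}.
\]
By \eqref{KW}, the first two terms are absorbed by the left-hand side of \eqref{energy}. Furthermore,
\[
\alpha_s^{-2}|h_s|^2\le2\alpha_s^{-2}|f^0_s|^2+2\alpha_s^2\,\E|Y_s|^2+2\lambda\,\E|V_s|^2 .
\]
Hence $\int G_-|h|^2\alpha^{-2}\ud C\le c\,\Xi$, and so $|Y_t|^2\le c\,\E_t[\Xi]$. Doob's inequality with exponent $q/2>1$ proves the first claim. For $\lambda=0$ we have
\[
\mathfrak e_N\le\frac m\beta\,\sup_s\E\,\W_2^2\big(L^N(Y^1_s,\dots,Y^N_s),\cL(Y_s)\big),
\]
and the quoted estimate applies.
\end{proof}

In \cite{PST}, both $G$ and $f$ are deterministic, so our hypothesis reduces to $\xi\in\mathbb L^q$. It implies their assumption $\int(\E|Y_s|^q)^{2/q}\ud G_s<\infty$. It cannot be weakened in general, since $Y\equiv\xi$ in Theorem \ref{thm:lower}(i) below. For Brownian drivers and constant Lipschitz bounds, rates of this form are due to \cite{LT}.

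\section{Optimality}\label{sec:opt}

All particle systems in this section are symmetric. We write $\mu^{(1)}$ and $\mu^{(2)}$ for the marginals of $\mu\in\mathscr P_2(\mathbb X)$.

\subsection{Statements}

\begin{theorem}\label{thm:sharp}
Let $\lambda\in\{0,1\}$ and $\beta>0$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $(1+\lambda)\Phi\ge1$, there are bounded data satisfying \ref{H1}--\ref{H4}, with $C$, $\alpha$ and $f$ deterministic, such that \eqref{MV} has infinitely many bounded solutions and the systems \eqref{MF} have bounded solutions that do not converge.
\item If $\Phi<1$ and $\beta\le\beta_0$, there are data satisfying \ref{H1}--\ref{H4}, with $|\xi|=1$ and $f^0=0$, such that for no $N$ does \eqref{MF} have a solution with finite norms $\|\cdot\|_1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $\mathrm{Err}_N:=\max_i\|(Y^{i,N}-Y^i,\eta^{i,N}-\eta^i)\|_1^2$. In both statements $C_t=t$, $\alpha=1$ and $\beta>2$.
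\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Let $\lambda=0$. For every $\nu\in\mathscr P_2(\R^d)$ there are data with $\cL(\xi)=\nu$ and $Y\equiv\xi$ such that $\mathrm{Err}_N\ge\frac14\E\,\W_2^2(\nu_N,\nu)$. The right-hand side is a constant multiple of $\mathfrak e_N$.
\item Let $\lambda=1$, and let $\varsigma_N>0$ tend to zero. In a Brownian filtration there are a bounded $\xi$ and a bounded deterministic $f$ satisfying \ref{H3} such that $\mathrm{Err}_N\ge\varsigma_N$ for all large $N$. In addition, $\int(\E|V_s|^q)^{2/q}\ud s=\infty$ for every $q>2$.
\end{enumerate}
\end{theorem}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Throughout, $d=k=1$.

(i) As in \cite{CFJ}, a single jump suffices. Let $T=1$ and let $\sigma$ be a symmetric sign. Put
\[
X=\sqrt\Phi\,\sigma\one_{[1,\infty)},\qquad C=\Phi\one_{[1,\infty)},\qquad\alpha=1,\qquad\xi=\sqrt\Phi\,\sigma,
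\]
and let $\mathbb F$ be generated by $X$. Let $\psi$ be the projection onto $[-\Phi,\Phi]$, and define
\[
f(\pm\sqrt\Phi,v,\mu):=\pm\Phi^{-1/2}\,\psi\Big(\frac{v+\lambda\int_\R z\,\mu^{(2)}(\ud z)}{1+\lambda}-1\Big).
\]
For equal values of $y$, the squared increment of $f$ is at most $(|v-v'|^2+\W_2^2(\mu,\mu'))/((1+\lambda)\Phi)$. For opposite values of $y$, the increment is at most $2\sqrt\Phi=|y-y'|$. So \ref{H3} holds on this set. By McShane's extension theorem, followed by truncation, $f$ extends to a bounded generator satisfying \ref{H3}.

For each $z\in[1-\Phi,1+\Phi]$, the pair $Y=X$, $\eta=zX$ has $V=z$. It solves \eqref{MV}, because $1+\psi(z-1)-z=0$. In the same way $(X^i,z_NX^i)_{i\le N}$ solves \eqref{MF}. The choice $z_N=1+(-1)^N\Phi$ gives a sequence that does not converge.

(ii) Suppose first that $0<\Phi<1$, and let $T=\infty$. Let $J\ge1$ be an integer-valued random variable with $\mathbb P(J=n)$ proportional to $n^{-2}(1+\beta_0\Phi)^{-n}$. Let $\sigma_1,\sigma_2,\dots$ be i.i.d.\ signs, independent of $J$, with mean $\mathsf m>0$ and variance $\mathsf s^2$ given by
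\[
\mathsf m^2=(1-\Phi)(1+\Phi-\Phi^2),\qquad\mathsf s^2=1-\mathsf m^2=\Phi^2(2-\Phi).
\]
Let $\mathcal F_t$ be generated by $J$ and $(\sigma_n)_{n\le t}$. The processes $C$ and $X$ move only at integer times, with
\[
\Delta C_n=c_n:=2^{-n}\Phi,\qquad\Delta X_n=\sqrt{c_n}\,(\sigma_n-\mathsf m)/\mathsf s .
\]
Put $\alpha_n^2=2^n$ for $n\le J$, and $\alpha=1$ at all other times. Let $\pi_n=\sigma_1\cdots\sigma_n$ and $\xi=\pi_J$. The generator vanishes except at integer times $n\le J$, where
\[
f(n,y,v,\mu)=(1-\Phi)\,\alpha_n^2\,\pi_n\Big(y^2+\int_\R x^2\mu^{(1)}(\ud x)\Big)^{1/2}+\sqrt{\Phi(2-\Phi)}\,\alpha_n\sigma_nv .
\]
Since $(1-\Phi)^2+\Phi(2-\Phi)=1$, the Cauchy--Schwarz inequality gives \ref{H3}. Also $G_T\le e^{\beta\Phi}(1+\beta\Phi)^J$, which is integrable for $\beta\le\beta_0$.

Consider a square-integrable solution of \eqref{MF}, and condition on $J^1,\dots,J^N$, which are known at time zero. We show by backward induction that $Y^{i,N}_n=x^i_n\,\pi^i_{n\wedge J^i}$, with constants $x^i_n\ge1$. For $n\ge J^i$ this holds with $x_n^i=1$. Let $n\le J^i$, suppose the claim holds at time $n$ for all particles, and put
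\[
\tilde x:=x^i_n+\Phi(1-\Phi)\Big((x^i_n)^2+\frac1N\sum_j(x^j_n)^2\Big)^{1/2}.
\]
The jump of the $i$-th equation at time $n$ reads
\[
Y^{i,N}_{n-1}+\Delta\eta^{i,N}_n=\sigma^i_nW,\qquad W:=\tilde x\,\pi^i_{n-1}+\mathsf s\sqrt{c_n}\,V^{i,N}_n,
\]
and $W$ is $\mathcal G^N_{n-1}$-measurable. Multiplying by $\Delta X^i_n$ and conditioning on $\mathcal G^N_{n-1}$ gives $\sqrt{c_n}\,V^{i,N}_n=\mathsf sW$. Hence $W=\tilde x\,\pi^i_{n-1}/\mathsf m^2$ and $Y^{i,N}_{n-1}=\mathsf mW$. This completes the induction, with
\[
x^i_{n-1}=\frac{\tilde x}{\mathsf m}\ge\frac{1+\Phi(1-\Phi)\sqrt{1+1/N}}{\mathsf m}\;x^i_n .
\]
The square of this factor is strictly larger than $(1+\Phi-\Phi^2)^2/\mathsf m^2=1+\beta_0\Phi$. By the choice of the law of $J$, we get $\E|Y^{i,N}_0|^2=\infty$, a contradiction.

If $\Phi=0$, then $\beta_0=2$. Take $T=1$ and $\mathbb P(J=n)$ proportional to $n^{-2}e^{-2n}$, and let $\mathcal F_t$ be generated by $J$. Put $X=0$, $C_t=t$, $\alpha^2=J$, $\xi=1$ and $f=J\,(y^2+\int_\R x^2\mu^{(1)}(\ud x))^{1/2}$. Then \ref{H1}--\ref{H4} hold for $\beta\le2$. All martingales are constant, and the equation gives $Y^{i,N}_0\ge\exp(J^i\sqrt{1+1/N})$. This is not square-integrable.
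\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
(i) Let $T=1$ and $X=0$, and let $\mathcal F_t$ be generated by $\xi$ for all $t$. Put $f=\W_2(\mu^{(1)},\nu)\,e$, where $e$ is a unit vector. Then $Y\equiv\xi$, and $\mathfrak e_N=\beta^{-1}(e^\beta-1)\,\E\,\W_2^2(\nu_N,\nu)$, where $\nu_N=L^N(\xi^1,\dots,\xi^N)$. The particles are $Y^{i,N}_t=\xi^i+r_te$, with $r\ge0$ non-increasing. The triangle inequality gives
\[
r_0\ge\int_0^1\big(\W_2(\nu_N,\nu)-r_s\big)\ud s\ge\W_2(\nu_N,\nu)-r_0 .
\]
So $r_0\ge\frac12\W_2(\nu_N,\nu)$, which proves the claim.

(ii) Let $T=2$ and $d=k=1$. Let $X$ be a Brownian motion generating $\mathbb F$, and let $U$ be a function of $X_1$ that is uniform on $[0,1)$. Put $p_0=\mathbb P(\sup_{t\le1}|X_t|<1)>0$. Choose integers $n_j\ge2^{j^2}$, $j\ge1$, such that $n_j\ge2N$ for each of the finitely many $N$ with $\varsigma_N>p_04^{-j-3}$.

Partition $[1,2)$ into consecutive intervals $I_j$ of length $2^{-j}$. Split $I_j$ into $n_j$ equal intervals $I_{j,l}$, $0\le l<n_j$. Put $H=0$ outside $[1,2)$ and
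\[
H_s=\sqrt{n_j}\,\one_{\{l\le n_jU<l+1\}}\qquad(s\in I_{j,l}).
\]
Then $\int H^2\ud s=1$ on every path, and $\E H_s^2=1$ for $s\in[1,2)$. Given $U$, the martingale $H\cdot X$ is a Brownian motion run for a total time $1$. Let $\tau$ be its exit time from $(-1,1)$, so that $\mathbb P(\tau>2\mid U)=p_0$. Put $V=H\one_{[0,\tau]}$ and $\xi=(V\cdot X)_2$. Then $|\xi|\le1$, and for $s\in I_j$,
\[
\mathbb P(V_s\ne0)\le1/n_j,\qquad\E V_s^2\ge p_0,\qquad\E|V_s|^q\ge p_0\,n_j^{q/2-1}.
\]
The last bound and $n_j\ge2^{j^2}$ give $\int(\E|V_s|^q)^{2/q}\ud s=\infty$ for all $q>2$.

Define $f(s,\mu)=\one_{[1,2)}(s)\big(1\wedge\W_2(\mu^{(2)},\cL(V_s))\big)$. The solution of \eqref{MV} is $Y=\eta=V\cdot X$, since $f$ vanishes along it. Taking expectations in \eqref{MF}, and using \eqref{coupling} and \eqref{KW}, we find
\begin{align*}
\sqrt{\mathrm{Err}_N}\ge\E\big[Y^{1,N}_0-Y^1_0\big]&=\E\int_1^21\wedge\W_2\big(L^N(V^{1,N}_s,\dots,V^{N,N}_s),\cL(V_s)\big)\ud s\\
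&\ge\E\int_1^21\wedge\W_2\big(L^N(V^1_s,\dots,V^N_s),\cL(V_s)\big)\ud s-\sqrt{\mathrm{Err}_N}.
\end{align*}
Suppose that $n_j\ge2N$ and $s\in I_j$. With probability at least $1/2$, all of $V^1_s,\dots,V^N_s$ vanish, and the last integrand is then at least $\sqrt{p_0}$. Hence $\mathrm{Err}_N\ge p_04^{-j-2}$. For large $N$ there is $j\ge1$ with $p_04^{-j-3}<\varsigma_N\le p_04^{-j-2}$. For this $j$ we have $n_j\ge2N$, and therefore $\mathrm{Err}_N\ge\varsigma_N$.
\end{proof}

\end{document}
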